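\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\GSp}{{\rm GSp}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\frg}{{\mathfrak g}}
\newcommand{\frh}{{\mathfrak h}}
\newcommand{\frx}{{\mathfrak x}}
\newcommand{\frn}{{\mathfrak n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ld}{\langle}
\newcommand{\rd}{\rangle}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
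\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{On the relations of Chen and Edixhoven\\ in any rank and at any level.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction, notation and results.}\label{section1}
This text extends the relations between split and non-split Cartan subgroups
of $\GL_2$, which lie behind Chen's isogenies, to reductive groups of any
rank and to any level. It also determines the root systems for which
non-split level structures can be eliminated altogether, as they can
for~$\GL_2$.

Throughout, $\calC$ is a $\QQ$-linear pseudoabelian category, i.e., a
$\QQ$-linear additive category in which idempotents have images. Suppose that
a finite group $H$ acts on an object $M$ of $\calC$, and that
$\chi\colon H\to\{\pm1\}$ is a character. We write $M^H$ and $M^\chi$ for the
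images of $|H|^{-1}\sum_h h$ and $|H|^{-1}\sum_h\chi(h)h$. Our starting point
is the following result.

\begin{theorem}[Chen, Edixhoven, de Smit]\label{thm1.1}
Let $G=\GL_2(\FF_q)$ act on an object $M$ of~$\calC$. Let $B$ be a Borel
subgroup, $T$ and $T'$ a split and a non-split maximal torus, and $N$ and
$N'$ the groups of points of their normalizers. Then
$$
M^{T'}\oplus(M^B)^2\cong M^T\oplus(M^G)^2,\qquad
M^{N'}\oplus M^B\cong M^N\oplus M^G.
$$
\end{theorem}

Chen \cite{Chen1} found this for the jacobian of $X(p)$, taken up to isogeny.
Edixhoven \cite{Ed} obtained it for arbitrary $M$ and $q$ an odd prime, in
terms of conjugate idempotents. The form above is that of de Smit and
Edixhoven \cite{dSE}, who also found which denominators are needed. The
relation for the normalizers was extended to $\GL_2(\ZZ/p^2\ZZ)$ in
\cite{CdSG} and to $\GL_2(\ZZ/p^r\ZZ)$ in~\cite{Chen3}. Dose, Lido and Mercuri
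\cite{DLM} treated the tori themselves and all levels. Explicit
correspondences in prime level are given in \cite{Chen2} and~\cite{CS}. All of
this work concerns~$\GL_2$.

Let $R$ be a finite local ring whose maximal ideal is generated by one
element $\pi$, for example $\ZZ/p^r\ZZ$ or $\FF_q[t]/(t^r)$. Let $r\geq1$ be
its length, and $k$ its residue field, of cardinality $q$ and
characteristic~$p$. Let $R'$ be the strict henselization of $R$ and $F$ its
Frobenius automorphism.

From now on $G$ is a reductive group scheme over $R$, with connected fibres.
We fix a Borel subgroup and a maximal torus $T$ in it, both defined over~$R$.
Over $R'$ they give a root system $\Phi$, a set of simple roots $\Delta$ and a
Weyl group $W$, on which $F$ acts. For $w$ in $W$, let $T_w$ be a maximal
torus obtained by twisting $T$ by~$w$. Every maximal torus of $G$ is
$G(R)$-conjugate to some~$T_w$. For an $F$-stable subset $I$ of $\Delta$, let
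$P_I$ be the standard parabolic subgroup and $L_I\supset T$ its Levi subgroup;
thus $L_\emptyset=T$ and $L_\Delta=G$.

The role of the groups $\Gamma_0(p^m)$ will be played by the following
subgroups. For a function $m\colon\Delta/F\to\{0,\ldots,2r\}$, let $|m|$ be
the sum of its values, put $I_i=\{\alpha\in\Delta: m(\alpha)<i\}$, and define
$$
\Gamma_m:=\bigl\{g\in G(R)\;:\; g\bmod\pi^j\in
(P_{I_{2j-1}}\cap L_{I_{2j}})(R/\pi^jR)\text{ for }1\leq j\leq r\bigr\}.
$$
All these groups contain~$T(R)$. For $G=\GL_n$ the function $m$ is a sequence
$(m(1),\ldots,m(n-1))$, and $\Gamma_m$ consists of the $g$ such that, for
all $i<j$,
$$
g_{ij}\in\pi^{\lfloor m_{ij}/2\rfloor}R,\qquad
g_{ji}\in\pi^{\lceil m_{ij}/2\rceil}R,\qquad
\text{where }m_{ij}=\max_{i\leq l<j}m(l).
$$
For a subgroup $H$ of $G(R)$ we denote by $[H]$ the character of
$\QQ[G(R)/H]$. The next proposition, proved in Section~\ref{section2}, has no
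hypothesis on $G$, $p$, $q$ or~$r$.

\begin{proposition}\label{prop1.2}
One has
\begin{align}
\frac1{|W|}\sum_{w\in W}[T_w(R)]
&=\sum_{0\leq m\leq 2r}(-1)^{|m|}\,[\Gamma_m],\label{eqh}\\
\frac1{|W|}\sum_{w\in W}\sgn(w)\,[T_w(R)]
&=\sum_{0\leq m\leq 2r-1}(-1)^{|\Delta/F|+|m|}\,[\Gamma_m].\label{eqe}
\end{align}
\end{proposition}

For $r=1$ these are classical facts on the Steinberg character. They follow
from the alternating sum formulas of Solomon \cite{Solomon} and Curtis
\cite{Curtis}, together with \cite[\S7]{DL}. For $r>1$ we reduce them to
Springer's Lie algebra version \cite{Springer} of a computation of Curtis,
Lehrer and Tits~\cite{CLT}. Analogues of the Steinberg character over finite
rings have been studied in \cite{Lees}, \cite{Campbell} and \cite{Courtes};
as far as I know, they have not been related to the characters $[T_w(R)]$.

For $G=\GL_n$ we can isolate the non-split Cartan subgroup and its normalizer.
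Let $A$ be the unramified extension of $R$ of degree~$n$. A basis of $A$ makes
$T'=A^*$ and $N'=A^*\rtimes\Gal(A/R)$ into subgroups of $\GL_n(R)$. By a
\emph{word} we mean a map $m\colon\ZZ/n\ZZ\to\{0,\ldots,2r\}$ that takes the
value~$2r$. Let $\calN_n$ be a set of representatives for the words up to
rotation, chosen such that $m(n)=2r$. To $m$ in $\calN_n$ we attach the group
$\Gamma_m$ of the sequence $(m(1),\ldots,m(n-1))$, the sum $|m|$ of its $n$
letters, and its least period $d=d(m)$. Let $\sigma$ be the matrix of the
permutation $i\mapsto i+1$ of $\ZZ/n\ZZ$. Then $\sigma^d$ normalizes
$\Gamma_m$, and we put $\Gamma_m^+=\Gamma_m\rtimes\ld\sigma^d\rd$. Let $\chi_m$
be the character of $\Gamma_m^+/\Gamma_m$ given by
$$
\chi_m(\sigma^d)=(-1)^{(n/d-1)(m(1)+\cdots+m(d))}.
$$

\begin{proposition}\label{prop1.3}
For all $n$ and all $R$ one has
$$
[T']=\sum_{m\in\calN_n}(-1)^{|m|}\,d(m)\,[\Gamma_m],\qquad
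[N']=\sum_{m\in\calN_n}(-1)^{|m|}\,\Ind_{\Gamma_m^+}^{\GL_n(R)}\chi_m.
$$
\end{proposition}

The proof is in Section~\ref{section3}. The two propositions give our
extension of Theorem~\ref{thm1.1}.

\begin{theorem}\label{thm1.4}
Let $G(R)$ act on an object $M$ of~$\calC$. There is an isomorphism,
functorial in $M$,
$$
\bigoplus_{w\in W}M^{T_w(R)}\oplus
\bigoplus_{|m|\ {\rm odd}}(M^{\Gamma_m})^{|W|}\;\cong\;
\bigoplus_{|m|\ {\rm even}}(M^{\Gamma_m})^{|W|},
$$
where $0\leq m\leq 2r$, and there is one corresponding in the same way
to~(\ref{eqe}). If $G=\GL_n$, there are also functorial isomorphisms, with
$m$ in $\calN_n$,
\begin{align*}
M^{T'}\oplus\bigoplus_{|m|\ {\rm odd}}(M^{\Gamma_m})^{d(m)}
&\;\cong\;\bigoplus_{|m|\ {\rm even}}(M^{\Gamma_m})^{d(m)},\\
M^{N'}\oplus\bigoplus_{|m|\ {\rm odd}}M^{\chi_m}
&\;\cong\;\bigoplus_{|m|\ {\rm even}}M^{\chi_m}.
\end{align*}
\end{theorem}

Indeed, put $\Lambda=\QQ[G(R)]$. Each of the four character identities says
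that $\bigoplus_i e_i\Lambda\cong\bigoplus_j f_j\Lambda$ for certain
idempotents $e_i$ and~$f_j$. Such an isomorphism and its inverse are matrices
with entries in the $f_j\Lambda e_i$ and the $e_i\Lambda f_j$, and these
matrices induce inverse isomorphisms between $\bigoplus_ie_iM$ and
$\bigoplus_jf_jM$.

To recover the known results, take $n=2$. With
$\Theta=\sum_{m<2r}(-1)^m[\Gamma_m]$, Proposition~\ref{prop1.3} reads
$[T']=[T(R)]+2\Theta$ and $[N']=[T(R)\ld\sigma\rd]+\Theta$. For $r=1$ this is
Theorem~\ref{thm1.1}. For $R=\ZZ/p^r\ZZ$ one has
$X(p^r)/\Gamma_m\cong X_0(p^m)$, and one gets the isogenies of \cite{Chen3}
and~\cite{DLM}. The next case is $n=3$:
$$
[T']=[T(R)]+3\Theta,\qquad [N']=[T(R)\ld\sigma\rd]+\Theta,\qquad
\Theta=\sum_{i<2r,\;j\leq2r}(-1)^{i+j}[\Gamma_{(i,j)}].
$$
In higher rank one can take for $M$ the $\ell$-adic cohomology, with its
Galois action, of a Drinfeld modular variety or of a Siegel modular variety
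with full level structure. Relations for composite levels are the products of
the relations for the local factors.

The point of Chen's theorem is that it describes each non-split level
structure by means of split ones. It is natural to ask whether this can be
done for every~$G$. Suppose that $G$ is split, and call a subgroup $H$ of
$G(R)$ \emph{expressible} if $[H]$ is a $\QQ$-linear combination of characters
$[\Gamma]$, where the $\Gamma$ are arbitrary subgroups containing~$T(R)$. As
above, such a relation gives a functorial isomorphism in which a power of
$M^H$ is the only term not of the form~$M^\Gamma$. In the following answer
$B_2$ counts as type $C$, and $D_3$ as type~$A$.

\begin{theorem}\label{thm1.5}
Suppose that $G$ is split.
\begin{enumerate}
\item If all components of $\Phi$ are of type $A$, $C$, $G_2$ or $B_3$, then
$S(R)$ is expressible for every maximal torus~$S$.
\item If all components of $\Phi$ are of type $A$, $C$ or $G_2$, and $p$ is
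good for $\Phi$, then for every maximal torus $S$ all subgroups between $S(R)$
and $N_G(S)(R)$ are expressible.
\item Suppose that $p\geq5$ and that $q$ exceeds a bound depending only
on~$\Phi$. Then the conclusion of (1) fails for every $\Phi$ not listed in
(1), and that of (2) fails for every $\Phi$ not listed in~(2).
\end{enumerate}
\end{theorem}

Here ``good'' means $p\neq2$ if $C_n$ with $n\geq2$ occurs, and $p\geq5$ if
$G_2$ occurs. So both halves of Chen's theorem have analogues for Siegel
modular varieties of every genus and every odd level, and neither has one in
type~$D_4$. Some bound is needed in (3), since $T(\FF_2)$ is trivial. I do not
know whether (2) holds for bad~$p$. Remarks~\ref{rem2.3} and~\ref{rem4.2}
show that $p$ must be inverted in the coefficients when $r>1$, and that the
hypothesis on the maximal ideal of $R$ cannot be dropped.

\section{The proof of Proposition~1.2.}\label{section2}
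Subgroup schemes are understood to be defined over the base ring. We use the
standard theory of reductive group schemes \cite{Conrad} and of reductive
groups over finite fields~\cite{Carter}. In particular, maximal tori and
parabolic subgroups lift from any non-zero quotient of $R$ to $R$, and two
lifts are conjugate under the kernel of reduction.

For a parabolic subgroup $P$ of a reductive group, put $\eps(P)=(-1)^a$, where
$a$ is the dimension of the largest split central torus of a Levi subgroup
of~$P$. This applies in particular to a torus, which is a parabolic subgroup
of itself. One has $\eps(T)\eps(T_w)=\sgn(w)$ and
$\eps(T)\eps(P_I)=(-1)^{|I/F|}$. For $g$ in $G(R)$ define
$$
h_R(G)(g)=\sum_{S}1,\qquad e_R(G)(g)=\eps(T)\sum_{S}\eps(S),
$$
where $S$ runs through the maximal tori of $G$ with $g\in S(R)$. The conjugacy
classes of maximal tori correspond to the $F$-conjugacy classes in $W$, and
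the index of $T_w(R)$ in $N_G(T_w)(R)$ is the order of the $F$-centralizer
of~$w$. Hence $h_R(G)$ and $e_R(G)$ are the left hand sides of (\ref{eqh})
and~(\ref{eqe}).

Put $\ol R=R/\pi^{r-1}R$, and let a bar denote reduction to~$\ol R$.
Everything will follow from the next statement, which lowers the level of the
tori by one.

\begin{proposition}\label{prop2.1}
For every $g$ in $G(R)$ one has
$$
\sum_{S}\eps(S)=\sum_{(P,\ol S)}\eps(P).
$$
On the left, $S$ is a maximal torus of $G$ containing~$g$. On the right, $P$
is a parabolic subgroup of $G$ containing $g$, and $\ol S$ is a maximal torus
of $\ol P$ containing~$\ol g$. For $r=1$ the datum $\ol S$ is omitted.
\end{proposition}

Let us first deduce Proposition~\ref{prop1.2}. The torus $\ol S$ lies in a
unique Levi subgroup $\ol L$ of~$\ol P$. The pairs $(P,\ol L)$ with $P$ of type
$I$ form one $G(R)$-orbit, with stabilizer
$E_I=\{g\in P_I(R):\ol g\in L_I(\ol R)\}$. So Proposition~\ref{prop2.1} says
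that
\begin{equation}\label{eqrec1}
e_R(G)=\sum_I(-1)^{|I/F|}\,\Ind_{E_I}^{G(R)}h_{\ol R}(L_I),
\end{equation}
where $h_{\ol R}(L_I)$ is inflated to $E_I$, and is read as $1$ if $r=1$.
Next, Lemma~\ref{lemma2.2}(b) below gives $1=\sum_{P\supset S}\eps(P)\eps(S)$
for every maximal torus~$S$. We sum this over the $S$ containing $g$, and group
the terms according to $P$ and to its Levi subgroup containing~$S$. This gives
\begin{equation}\label{eqrec2}
h_R(G)=\sum_I(-1)^{|I/F|}\,\Ind_{L_I(R)}^{G(R)}e_R(L_I).
\end{equation}
Now apply (\ref{eqrec2}) and (\ref{eqrec1}) alternately, $r$ times each. Then
$h_R(G)$ becomes a sum over the chains of $F$-stable subsets
$\Delta\supset I_{2r}\supset\cdots\supset I_1$. These chains correspond to the
functions $m$ by the rule $I_i=\{m<i\}$. The term attached to $m$ is
$[\Gamma_m]$, multiplied by $-1$ to the power
$\sum_i|I_i/F|=2r|\Delta/F|-|m|$. This proves~(\ref{eqh}). If we start with
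(\ref{eqrec1}) instead, then $I_{2r}=\Delta$ and the sign for $I_{2r}$ is
absent, which gives~(\ref{eqe}).

\begin{proof}[Proof of Proposition~\ref{prop2.1}]
The case $r=1$ is Lemma~\ref{lemma2.2}(c), so let $r\geq2$. Let $K$ be the
kernel of $G(R)\to G(k)$. We identify the kernel of $G(R)\to G(\ol R)$ with
$\frg=\Lie G_k$; it is central in~$K$.

If no maximal torus contains $\ol g$, both sums are empty. Otherwise there are
a maximal torus $S_0$ of $G$ and $t$ in $S_0(R)$ with $g\in t\frg$. Let $\Psi$
be the set of roots $\alpha$ of $S_0$ over $R'$ with $\alpha(\ol g)=1$. It is
$F$-stable and contains every root in its $\ZZ$-span. Let $D$ be the
scheme-theoretic intersection of the kernels of the $\alpha\in\Psi$, and $H$
the identity component of the centralizer of~$D$. Then $H$ is reductive with
root system $\Psi$, and $\ol g$ is central in~$\ol H$. We have
$\frg=\frh\oplus\frh'$, where $\frh=\Lie H_k$ and $\frh'$ is the part on which
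$D$ has non-zero weights. Both summands are stable under~$H_k$. Let $C$ be the
group of $u$ in $K$ such that $\ol u$ commutes with~$\ol g$.

\medskip\noindent
\emph{Step 1: the $C$-conjugates of $g$ form the set $g\frh'$.}
Since $\frg$ is central in $K$, the map
$u\mapsto g^{-1}u^{-1}gu=t^{-1}u^{-1}tu$ is a homomorphism $C\to\frg$. We
first compute its image over~$R'$. Write $u$ in the big cell attached to
$S_0$, with root coordinates $a_\alpha\in\pi R'$. Then $u$ is in $C$ exactly
when all $(1-\alpha(t)^{-1})a_\alpha$ lie in $\pi^{r-1}R'$. These elements
are the root coordinates of the image of $u$, whose torus component is
trivial. They vanish for $\alpha$ in~$\Psi$. For $\alpha$ outside $\Psi$, the
factor $1-\alpha(t)^{-1}$ is a unit times $\pi^i$ with $i\leq r-2$, so every
value in $\pi^{r-1}R'$ occurs. Thus over $R'$ the image is
$\frh'\otimes\ol k$, with $\ol k$ the residue field of~$R'$.

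The kernel is defined by the conditions $(\alpha(t)-1)a_\alpha=0$. Its
congruence filtration is central, and the graded pieces are $F$-stable
$\ol k$-subspaces of $\frg\otimes\ol k$. So $u\mapsto u^{-1}F(u)$ is surjective
on the kernel, and the image over $R$ is~$\frh'$.

Both sides of the identity to be proved are class functions of~$g$. We may
therefore assume that $g\in t\frh\subset H(R)$, and we may replace each side
by its average over~$g\frh'$. The image $y$ of $g$ in $H^\ad(R)$ is trivial
modulo $\pi^{r-1}$, so it is an element of $\Lie H_k^\ad$.

\medskip\noindent
\emph{Step 2: the tori containing $\ol g$.}
Choose one lift to $H$ of each maximal torus of $H_k$, and let $\calT$ be the
set of these lifts. For $S$ in $\calT$, the torus $\ol S$ contains the central
element~$\ol g$.

Conversely, consider a maximal torus of $\ol G$ containing~$\ol g$. Its points
over $R'/\pi^{r-1}R'$ commute with~$\ol g$. If such a point reduces modulo
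$\pi$ into the big cell of $S_0$, then it lies in that open subscheme, and its
coordinates satisfy $(\alpha(\ol g)-1)a_\alpha=0$. Hence $\pi$ divides
$a_\alpha$ for $\alpha\notin\Psi$. By smoothness and density, the special fibre
of the torus lies in~$H_k$. The torus is therefore $\ol u\,\ol S\,\ol u^{-1}$,
for a unique $S$ in $\calT$ and some $u$ in~$K$. As it contains $\ol g$, we have
$\ol g\,\ol u\,\ol g^{-1}=\ol u s$ with $s\in S(\ol R)$. Comparing torus
components in the big cell of $S$ gives $s=1$, so $u$ is in~$C$.

Thus the maximal tori containing $\ol g$ form one $C$-orbit for each $S$
in~$\calT$. The stabilizer of $\ol S$ in $C$ is $(S(R)\cap K)\frg$, whose order
does not depend on~$S$. So all these orbits have the same cardinality~$c$.

\medskip\noindent
\emph{Step 3: averaging.}
Let $S\in\calT$, let $X$ be either $S$ or a parabolic subgroup of $G$
containing $S$, and put $\frx=\Lie X_k$. The lifts of $\ol X$ to $R$ are the
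$vXv^{-1}$, with $v$ in~$\frg/\frx$. We compute the average, over $g'$ in
$g\frh'$, of the number of lifts containing~$g'$. Conjugation by
$\frg\subset C$ permutes $g\frh'$, so this average is $|\frg/\frx|$ times the
proportion of elements of $g\frh'$ that lie in~$X(R)$.

Write $g=s\,y_S$, with $s\in S(R)$ and $y_S\in\frh$. Decomposing under $S_k$ we
get $\frx=(\frx\cap\frh)\oplus(\frx\cap\frh')$. Hence, for $z\in\frh'$, one has
$gz\in X(R)$ if and only if both $y_S$ and $z$ are in~$\frx$. The map
$\frh\to\Lie H_k^\ad$ is an isomorphism on each root space, and it sends $y_S$
to $y$ modulo the Lie algebra of the image of~$S_k$. So $y_S$ is in $\frx$ if
and only if $y$ is tangent to the image of $X_k\cap H_k$ in $H_k^\ad$; we
abbreviate this condition to $y\in X_k\cap H_k$. The average is therefore
$$
|\frh/(\frx\cap\frh)|\quad\text{if }y\in X_k\cap H_k,\qquad
0\quad\text{otherwise.}
$$
By Step~1 it is the same for all $C$-conjugates of~$\ol X$.

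With Step~2, the two sides of the identity become
$$
c\,q^{|\Psi|}\sum_{S\in\calT,\;y\in S_k}\eps(S)
\qquad\text{and}\qquad
c\sum_{S\in\calT}\;\sum_{P\supset S,\;y\in P_k\cap H_k}
\eps(P)\,q^{\dim H_k/(P_k\cap H_k)}.
$$
By parts (b) and (a) of Lemma~\ref{lemma2.2}, the second expression is
$c\,q^{|\Psi|}\sum_{Q}\eps(Q)$, summed over the parabolic subgroups $Q$ of
$H_k$ with $y\in Q$. Passing from $H_k$ to $H_k^\ad$ multiplies all the signs
by the same factor. So part (c) of the lemma, for $H_k^\ad$, finishes the
proof.
\end{proof}

The following lemma is known: (a) comes from \cite[14.16]{Steinberg}, (b) is a
form of Solomon's identity, and (c) comes from \cite{CLT} and~\cite{Springer}.
We recall the proof, because we need it in all characteristics.

\begin{lemma}\label{lemma2.2}
Let $H$ be a connected reductive group over $k$ with $2\nu$ roots, and let $Q$
be a parabolic subgroup.
\begin{enumerate}
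\item[(a)] The number of maximal tori of $Q$ is $q^{2\nu-\dim H/Q}$.
\item[(b)] Let $H$ be a subgroup of maximal rank of a connected reductive
group~$H_1$. The sum of the $\eps(P)$, over the parabolic subgroups $P$ of
$H_1$ with $P\cap H=Q$, is~$\eps(Q)$.
\item[(c)] For $y$ in $H(k)$, the sum of $\eps$ over the maximal tori
containing $y$ equals the sum of $\eps$ over the parabolic subgroups
containing~$y$. The same holds for $y$ in $\Lie H$, if ``containing $y$'' is
taken to mean that the Lie algebra contains~$y$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There are $q^{\dim H/Q}$ Levi subgroups in $Q$, and by Steinberg's theorem
each has $q^{2\nu-2\dim H/Q}$ maximal tori.

(b) Fix a maximal torus $S$ of~$Q$. The parabolic subgroups $P\supset S$ of
$H_1$ correspond to the facets cut out by the roots in $X_*(S)^F\otimes\RR$,
and $\eps(P)$ is the compactly supported Euler characteristic of the facet.
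The facets with $P\cap H=Q$ form a partition of the facet of~$Q$.

(c) Let $H'$ be the connected centralizer of the semisimple part $y_s$ of~$y$.
It is reductive, and its maximal tori are the maximal tori of $H$
containing~$y_s$. A parabolic subgroup $P$ contains $y$ if and only if
$P\cap H'$ is parabolic in $H'$ and contains the other Jordan component
of~$y$. By (b) we may replace $H$ by $H'$, and so suppose $y$ unipotent or
nilpotent.

If $y$ is trivial, both sums are $(-1)^aq^\nu$, with $a$ the $k$-rank of $H$;
see \cite[Ch.~6 and \S7.6]{Carter}. Otherwise the first sum is empty. The
proper parabolic subgroups containing $y$ form a convex subcomplex of the Tits
building. There is a Borel subgroup over $k$ whose unipotent radical contains
$y$, by Sylow's theorem or, for the Lie algebra, by \cite[\S4]{Kempf}. No Borel
subgroup opposite to it contains~$y$. So the subcomplex contracts along
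geodesics to an interior point of that chamber. Its reduced Euler
characteristic, which up to sign is the second sum, is zero.
\end{proof}

\begin{remark}\label{rem2.3}
For $r>1$ and $G$ not a torus, neither (\ref{eqh}) nor (\ref{eqe}) comes from
an isomorphism of permutation modules over~$\ZZ_{(p)}$. By Conlon's theorem,
as used in \cite{dSE}, such an isomorphism would give the normal $p$-subgroup
$\frg$ the same number of fixed points on both sides. But $\frg$ lies in no
$T_w(R)$, and it lies in $\Gamma_m$ exactly when $m\leq2r-2$. The two counts
are thus $0$ and $\pm h_{\ol R}(G)(1)\neq0$.
\end{remark}

\section{The proof of Proposition~1.3.}\label{section3}
Multiply class functions on the groups $\GL_n(R)$, $n\geq0$, by ordinary
induction from block diagonal subgroups. This gives a commutative graded ring.
Let $t_n$ be the character $[T']$ of $\GL_n(R)$, and put $e_n=e_R(\GL_n)$. If
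$w$ has cycle lengths $\lambda_i$, then $[T_w(R)]=\prod_it_{\lambda_i}$. So the
$e_n$ are expressed in the $t_n$ as the elementary symmetric functions are in
the power sums, and Newton's identities give
$$
t_n=\sum_{n_1+\cdots+n_s=n}(-1)^{n-s}\,n_1\,e_{n_1}\cdots e_{n_s},
$$
where the $n_i$ are positive. By (\ref{eqe}),
$(-1)^{n-s}e_{n_1}\cdots e_{n_s}$ is the sum of the $(-1)^{|m|}[\Gamma_m]$ over
the words $m$ that take the value $2r$ exactly at $n_1,n_1+n_2,\ldots,n$.

Every word can be written uniquely as $i\mapsto m(i+j)$, with $m(n)=2r$ and
$0\leq j<n_1$, where $n_1$ is the first position of the letter $2r$ in~$m$.
Moreover, if two words ending in $2r$ differ by a rotation, then their groups
differ by a permutation of diagonal blocks, so they are conjugate. The class
of $m$ consists of $d(m)$ words. This proves the formula for~$[T']$.

To treat $N'$ we extend the notation. For a non-empty subset $Y$ of $G(R)$, put
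$$
[Y](g)=|Y|^{-1}\,\#\{u\in G(R):u^{-1}gu\in Y\}.
$$
This is the order of the centralizer of $g$, times the probability that a
uniformly chosen element of $Y$ is conjugate to~$g$. So we may view $[Y]$ as a
measure on the set of conjugacy classes.

For $z$ in $\GL_d(R)$, let $V_b(z)$ be the conjugacy class in $\GL_{bd}(R)$ of
multiplication by $X$ on $R[X]\otimes_{R[X^b]}R^d$, where $X^b$ acts on $R^d$
as~$z$. We extend $V_b$ linearly to measures. Let $\Gamma$ be a subgroup of
$\GL_d(R)$, and let $c$ permute $b$ blocks of size $d$ cyclically. An element
$(\gamma_1,\ldots,\gamma_b)c$ of $\Gamma^bc$ lies in $V_b(z)$, with $z$ the
product of the $\gamma_i$ in a suitable order. This product is uniformly
distributed in $\Gamma$, hence
\begin{equation}\label{eqV}
[\Gamma^bc]=V_b[\Gamma].
\end{equation}
Lemma~\ref{lemma3.1} below gives $[T'\tau]=V_b(t_{n/b})$ for $\tau$ of order
$b$ in $\Gal(A/R)$. With $\varphi$ denoting Euler's function, we get
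\begin{equation}\label{eqN}
[N']=\frac1n\sum_{b\mid n}\varphi(b)V_b(t_{n/b})
=\sum_{b\mid n}\varphi(b)\sum_{m'\in\calN_{n/b}}
(-1)^{|m'|}\,\frac{d(m')}{n}\,V_b[\Gamma_{m'}].
\end{equation}
On the other hand, for $m$ in $\calN_n$ with least period $d$,
$$
\Ind_{\Gamma_m^+}^{\GL_n(R)}\chi_m
=\frac dn\sum_{c\in\ld\sigma^d\rd}\chi_m(c)\,[\Gamma_mc].
$$
The group $\ld\sigma^d\rd$ has elements of order $b$ exactly when $m$ is a word
$m'$ of length $n/b$ repeated $b$ times, and then it has $\varphi(b)$ of them.
Let $c=\sigma^{dj}$ be one. Then $\Gamma_m=\Gamma_{m'}^b$, so
$[\Gamma_mc]=V_b[\Gamma_{m'}]$ by~(\ref{eqV}).

Furthermore $(-1)^{|m|}\chi_m(c)=(-1)^{|m'|}$. To see this, put
$a=m(1)+\cdots+m(d)$, so that $|m|=an/d$ and $|m'|=a\gcd(j,n/d)$. If $n/d$ is
odd, both signs are~$(-1)^a$. If $n/d$ is even, both are~$(-1)^{aj}$. Summing
over $m$ we obtain the right hand side of~(\ref{eqN}), as required.

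We state the remaining lemma in the generality needed for the next section.

\begin{lemma}\label{lemma3.1}
Let $A\subset{\rm M}_n(R)$ be a commutative \'etale $R$-algebra over which
$R^n$ is free of rank one. Let $x\in\GL_n(R)$ normalize $A$ and induce on it an
automorphism $\tau$, of order $b$, that permutes the local factors of $A$
transitively. Then $A_0=A^\tau$ is the unramified extension of $R$ of
degree~$n/b$. For $g=ax$ with $a$ in $A^*$, the element
$g^b={\rm N}_{A/A_0}(a)x^b$ lies in $A_0^*$, and $R^n$ is free of rank one over
$A_0[X]/(X^b-g^b)$, with $X$ acting as~$g$. Consequently
$[A^*x]=V_b(t_{n/b})$.
\end{lemma}
\begin{proof}
Over $R'$ the module $R^n$ is the sum of $n$ eigenlines for~$A$. The
permutations of these lines given by $\tau$ and $F$ commute and generate a
transitive group. So all $\tau$-orbits have $b$ elements, and $F$ permutes
them transitively. This gives the assertion on~$A_0$.

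The element $g^b$ centralizes $A$, so it lies in $A$; it commutes with $g$, so
it lies in~$A_0$. Since $g$ permutes the lines of each orbit cyclically, the
assertion on freeness holds over~$R'$. By descent $R^n$ is an invertible
module over the finite ring $A_0[X]/(X^b-g^b)$, hence it is free. Finally, the
norm $A^*\to A_0^*$ is surjective, so $g^b$ is uniformly distributed
in~$A_0^*$.
\end{proof}

\section{The proof of Theorem~1.5.}\label{section4}
In this section $G$ is split. For a closed subset $\Sigma$ of $\Phi$, let
$G_\Sigma$ be the smooth connected subgroup generated by $T$ and the root
groups of~$\Sigma$. If $\Sigma=-\Sigma$ we call $\Sigma$ a \emph{subsystem};
then $G_\Sigma$ is split reductive, with Weyl group~$W(\Sigma)$.

\begin{proof}[Proof of (1)]
Apply (\ref{eqh}) to $G_\Sigma$ and induce to~$G(R)$. This shows, for every
subsystem $\Sigma$, that $\sum_{w\in W(\Sigma)}[T_w(R)]$ is a combination of
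characters $[\Gamma]$ with $\Gamma\supset T(R)$. So it suffices to show that
the characters $\Ind_{W(\Sigma)}^W1$ span the class functions on~$W$.

We use induction on $|\Phi|$, and we may suppose $\Phi$ irreducible. Its
subsystems again satisfy the hypothesis. So the span contains the indicator
function of each class that meets a $W(\Sigma)$ with $\Sigma\neq\Phi$. It also
contains the constants, and at most one class remains. In type $A_{n-1}$ it is
that of the $n$-cycles, in type $C_n$ that of the negative $n$-cycles, and in
type $G_2$ that of the rotations of order~$6$. In type $B_3$ it is that of the
negative $3$-cycles, since the other elements without non-zero fixed vectors
lie in $W(D_3)$ or in $W(D_2\times B_1)$.
\end{proof}

For the other two parts we need some formal properties. By a \emph{coset} we
will mean a set $Y=x\Gamma$, where $\Gamma$ is a subgroup containing $S(R)$ for
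some maximal torus $S$, and $x$ normalizes~$\Gamma$. Then $[Y](g)$ is the
number of $u\Gamma$ with $gu\Gamma=ux\Gamma$. Linear relations among the $[Y]$
are preserved by the following operations.
\begin{enumerate}
\item[(i)] Passing from $G_\Sigma(R)$ to $G(R)$, by induction; and taking
products of groups.
\item[(ii)] Taking images under a surjective homomorphism of finite groups,
by push-forward of measures.
\item[(iii)] Taking inverse images under a homomorphism $G_1\to G_2$ of split
reductive groups that induces an isomorphism of adjoint groups, by pull-back
of functions. Indeed, for corresponding maximal tori one has
$G_1(R)/S_1(R)=G_2(R)/S_2(R)$, by Lang's theorem and smoothness. So $G_1(R)$
acts transitively on $G_2(R)/\Gamma$.
\end{enumerate}

\begin{proof}[Proof of (2)]
Let $\calE$ be the $\QQ$-span of the $[x\Gamma]$, for the cosets with
$\Gamma\supset T(R)$. We will show that
\begin{equation}\label{eqcoset}
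[xS(R)]\in\calE\qquad\text{for all maximal tori $S$ and all }x\in N_G(S)(R).
\end{equation}
This suffices. It implies that $[H]\in\calE$ for $H$ as in the statement. For
$j$ prime to $|G(R)|$, the bijection $g\mapsto g^j$ fixes the measure $[H]$ and
sends $[x\Gamma]$ to~$[x^j\Gamma]$. Averaging over $j$, we write $[H]$ as a
combination of sums $\sum_j[x^j\Gamma]$. By M\"obius inversion in the cyclic
group $\ld x\rd\Gamma/\Gamma$, each of these sums is a combination of the
characters $[\ld x^i\rd\Gamma]$.

We prove (\ref{eqcoset}) by induction on~$|\Phi|$. By (iii) and (i) we may
take $G$ simple and adjoint. By (ii) it then suffices to treat $\GL_n$,
$\GSp_{2n}$ and~$G_2$. By (i) and the induction hypothesis, we may suppose that
no conjugate of a $G_\Sigma$, with $\Sigma$ a proper subsystem, contains both
$S$ and~$x$.

\medskip\noindent
\emph{The group $\GL_n$.} Here $S(R)=A^*$ for an \'etale algebra~$A$. By our
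last assumption $x$ permutes the local factors of $A$ transitively. So
Lemma~\ref{lemma3.1}, Proposition~\ref{prop1.3} and (\ref{eqV})
give~(\ref{eqcoset}).

\medskip\noindent
\emph{The group $\GSp_{2n}$, with $p$ odd.} Let $\omega$ be the symplectic form
on $R^{2n}$, and $\dagger$ the adjoint involution. There is a $\dagger$-stable
\'etale algebra $A$ of rank $2n$ with
$S(R)=\{a\in A^*:aa^\dagger\in R^*\}$, and $\dagger$ exchanges each eigenline
of $A$ with the dual one. The automorphism $\tau$ of $A$ induced by $x$
commutes with~$\dagger$. If $\tau$ were not transitive on the local factors of
$A$, then $S$ and $x$ would preserve both summands of a proper orthogonal
decomposition, or of a decomposition into two Lagrangians. We have excluded
this.

So Lemma~\ref{lemma3.1} applies, and we use its notation $b$ and~$A_0$. For
$g$ in $xS(R)$, let $\mu$ be the multiplier of $g$ and put $z=g^b$. Then $\mu$
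is uniformly distributed in~$R^*$. The module $R^{2n}$ is free of rank one
over $A_0[X]/(X^b-z)$, and $X^\dagger=\mu X^{-1}$.

Suppose first that $\dagger$ is trivial on~$A_0$. It then acts without fixed
points on each $\tau$-orbit of eigenlines, so $b=2l$ and $\dagger=\tau^l$. If
$e$ spans an eigenline, then $f=g^le$ spans the dual one. The identity
$\mu^l\omega(e,f)=\omega(f,ze)$ shows that $z=-\mu^l$. Hence $R^{2n}$ is free
over $R[X]/(X^{2l}+\mu^l)$. In this ring $X-X^\dagger$ is a unit, because $p$
is odd. By Lemma~\ref{lemma4.1} the conjugacy class of $g$ depends only on $l$
and~$\mu$. The same description applies to the elements of $x_0T(R)$, where
$x_0$ represents a product of $n/l$ negative $l$-cycles. Thus
$[xS(R)]=[x_0T(R)]$.

Suppose now that $\dagger$ is not trivial on~$A_0$. Then $A_0$ contains an
element $\beta$ with $\beta-\beta^\dagger$ a unit. By Lemma~\ref{lemma4.1} the
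class of $g$ is determined by $A_0$, $b$, $\mu$ and~$z$. The pair $(\mu,z)$ is
uniformly distributed on the group defined by $zz^\dagger=\mu^b$. Indeed, the
multiplier is surjective on $S(R)$, and by Hilbert~90 every $z$ with
$zz^\dagger=1$ is the norm of an element $a/a^\dagger$, with $a\in A^*$.

Let $S_0$ be a maximal torus of $\GSp_{2n/b}$ with algebra~$A_0$. Write
$R^{2n}$ as an orthogonal sum of $b$ copies of $R^{2n/b}$, permuted cyclically
by~$c$. For a subgroup $\Gamma$ of $\GSp_{2n/b}(R)$ on which the multiplier is
surjective, let $\Gamma^{(b)}$ be the set of $(\gamma_1,\ldots,\gamma_b)c$,
where the $\gamma_i\in\Gamma$ have a common multiplier~$\mu$. The preceding
paragraph applies also to the coset $S_0(R)^{(b)}$, with the same $A_0$
and~$b$. So $[xS(R)]=[S_0(R)^{(b)}]$.

The class of $(\gamma_1,\ldots,\gamma_b)c$ is determined by $\mu$ and by the
class of the product of the~$\gamma_i$. For given $\mu$, that product is
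uniformly distributed on the elements of $\Gamma$ with multiplier~$\mu^b$.
Hence $[\Gamma^{(b)}]$ depends linearly on~$[\Gamma]$. Since $S_0(R)$ is
expressible by part (1), we obtain~(\ref{eqcoset}).

\medskip\noindent
\emph{The group $G_2$, with $p\geq5$.} Let $S=T_w$, and let $v$ be the element
of the centralizer of $w$ in $W$ that corresponds to~$x$. If $v=1$, part (1)
applies. If $v$ or $w$ is a reflection, then both lie in the Weyl group of a
subsystem $A_1\times A_1$, which we have excluded. So $v$ is a non-trivial
rotation, and $1-v$ is an isogeny of $S$ of degree $1$, $3$ or~$4$. For $g$ in
$xS(R)$ the element $g^6$ is in its kernel, so $g$ has order prime to~$p$. The
same holds in $x_0T(R)$, where $x_0$ represents~$v$.

All lifts of $v$ over $\ol k$ are conjugate, because $1-v$ is surjective.
Centralizers of semisimple elements of $G_2$ are connected
\cite[8.2]{Steinberg}. So the reductions of all elements of the two cosets are
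conjugate in~$G(k)$. By the Schur--Zassenhaus theorem the elements themselves
are conjugate in $G(R)$, and $[xS(R)]=[x_0T(R)]$.
\end{proof}

\begin{proof}[Proof of (3)]
By (ii) and (iii), we may suppose that $R=k$ and that $G$ is simple and simply
connected. We use the following theorem of Seitz~\cite{Seitz}: if $p\geq5$ and
$q>11$, every subgroup $\Gamma$ of $G(k)$ containing $T(k)$ has the form
$G_\Sigma(k)E$, where $\Sigma$ is a closed subset of $\Phi$ and
$E\supset T(k)$ is a subgroup of $N_G(T)(k)$ that stabilizes~$\Sigma$. We will
find two elements that none of these $[\Gamma]$ can distinguish.

Let $g\in T_w(k)$ be regular, i.e., $\alpha(g)\neq1$ for all roots~$\alpha$.
Then $T_w$ is the only maximal torus containing $g$, so $g$ and $T_w$ have the
same fixed points on~$G/G_\Sigma$. These points form the set
$W/W(\Sigma\cap-\Sigma)$, with Frobenius acting by~$w$. Hence, if no conjugate
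of $g$ lies in $\Gamma\setminus G_\Sigma(k)$, then
\begin{equation}\label{eqreg}
[\Gamma](g)=\frac{1}{(\Gamma:G_\Sigma(k))}\,
\bigl(\Ind_{W(\Sigma\cap-\Sigma)}^W1\bigr)(w).
\end{equation}
Suppose on the contrary that a conjugate of $g$ lies in
$\Gamma\setminus G_\Sigma(k)$. By \cite[7.5]{Steinberg} it normalizes, over
$\ol k$, a Borel subgroup of $G_\Sigma$ and a maximal torus in it. It acts on
that torus by a Weyl group element $v\neq1$ of order prime to~$p$. The
eigenvalues of $v$ other than $1$ on the Lie algebra of the torus are then
among the~$\alpha(g)$.

Call $g$ \emph{generic} if $\alpha(g)^{|W|}\neq1$ for all~$\alpha$. We have
shown that (\ref{eqreg}) holds for generic $g$ and all~$\Gamma$. For large $q$
every $T_w(k)$ has generic elements, since the other elements lie in boundedly
many $k$-subgroups of smaller dimension, each with boundedly many components.

\medskip\noindent
\emph{Types other than $A$, $C$, $G_2$ and $B_3$.} The Dynkin diagram has a
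subdiagram of type $D_4$, $B_4$ or $F_4$, whose long roots form a system
$\Phi_0$ of type~$D_4$. The coroots of $\Phi_0$ generate the coroot lattice of
the subdiagram, which is a direct summand of that of~$\Phi$. So the weight
lattice $\Lambda$ of $\Phi$ maps onto the weight lattice $\Lambda_0$
of~$\Phi_0$.

Take $w_1$ and $w_2$ in $W(\Phi_0)$ with characteristic polynomials
$(X^3+1)(X+1)$ and $(X^2+1)^2$ on~$\Lambda_0$. They are not conjugate in~$W$.
On $\Lambda_0$ we have $\det(1-w_i)=4=(\Lambda_0:\ZZ\Phi_0)$, so
$(w_i-1)\Lambda=\ZZ\Phi_0$. Let $\Sigma$ be a subsystem with $w_i\in W(\Sigma)$.
Then $\ZZ\Phi_0\subset\ZZ\Sigma$, and therefore $\Phi_0\subset\Sigma$, because
$\Sigma=\Phi\cap\ZZ\Sigma$ by \cite[VI, \S1.7]{Bourbaki}. So every $W(\Sigma)$
contains both $w_i$ or neither, and every $\Ind_{W(\Sigma)}^W1$ takes the same
value at $w_1$ and~$w_2$.

Choose generic $g_i$ in~$T_{w_i}(k)$. By (\ref{eqreg}) all the $[\Gamma]$ agree
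at $g_1$ and~$g_2$. But $[T_{w_1}(k)]$ is positive at $g_1$ and zero at $g_2$,
so $T_{w_1}(k)$ is not expressible.

\medskip\noindent
\emph{Type $B_3$.} Let $S=T_{-1}$, and let $0,\pm\lambda_1,\pm\lambda_2,
\pm\lambda_3$ be its weights in the $7$-dimensional representation. Let $x$ in
$N_G(S)(k)$ permute the $\lambda_i$ cyclically, and put $H=\ld x\rd S(k)$. For
$g_1=xs$ with $s$ in $S(k)$, put
$$
u=\lambda_1(g_1^3)=\lambda_1(x^3)\,\lambda_1(s)\lambda_2(s)\lambda_3(s).
$$
Then $u^q=u^{-1}$. For large $q$ we can choose $s$ such that $u^{96}\neq1$; in
particular $u\notin k$. The element $g_1$ is semisimple, with eigenvalues $1$,
the three cube roots $y_i$ of $u$, and their inverses. The values of the roots
at $g_1$ are the $y_i^{\pm1}$, the $(y_iy_j)^{\pm1}$ and the $y_i/y_j$, with
$i\neq j$. So $g_1$ is regular, and the only values of order dividing $|W|=48$
have order~$3$.

We claim that (\ref{eqreg}) holds for $g_1$ and all~$\Gamma$. Suppose that a
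conjugate of $g_1$ lies in $\Gamma\setminus G_\Sigma(k)$. The element $v$
above then has order $3$, so it fixes no root. It permutes the simple roots of
the reductive quotient of~$G_\Sigma$. If there are any, they are three
orthogonal roots of equal length. In $B_3$ such roots are short, and do not
form a basis of a closed subsystem. So $G_\Sigma$ is solvable, and $\Gamma$ is
the semidirect product of a normal $p$-group by~$E$. The order of $E$ is prime
to $p$, so $g_1$ is conjugate into~$E$. By the same argument on eigenvalues,
its image in $W$ has order dividing~$3$. Thus $g_1^3$ is conjugate into $T(k)$,
which contradicts $u\notin k$. The claim is proved.

Let $g_2$ be a generic element of the maximal torus containing~$g_1$. All the
$[\Gamma]$ agree at $g_1$ and $g_2$, and so does~$[S(k)]$. Now
$3[H]=[S(k)]+[xS(k)]+[x^2S(k)]$. The last two terms vanish at the generic
element $g_2$, whereas $[xS(k)](g_1)>0$. So $H$ is not expressible.
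\end{proof}

It remains to prove the standard fact on forms that was used for~$\GSp_{2n}$.

\begin{lemma}\label{lemma4.1}
Let $B$ be a commutative $R$-algebra with an $R$-linear involution $\dagger$,
and suppose that $\beta-\beta^\dagger$ is a unit for some $\beta$ in~$B$. Let
$E$ be a $B$-module that is free of finite rank over~$R$. Then any two perfect
alternating $R$-bilinear forms on $E$ whose adjoint involutions induce
$\dagger$ on $B$ differ by a $B$-linear automorphism of~$E$.
\end{lemma}
\begin{proof}
The first form $\omega$ defines an involution $\dagger$ of the finite ring
$\End_B(E)$. The second form is $\omega(\cdot,h\,\cdot)$ for a unit
$h=h^\dagger$ of this ring, and we must write $h=c^\dagger c$. Let $J$ be the
radical. Modulo $J$ each simple factor is either exchanged with another one, or
carries an involution of the second kind. So a solution exists modulo $J$, by
the classification of hermitian forms over finite fields.

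We may thus suppose that $h=1+y$, with $y\in J^i$ and $i\geq1$. The central
element $\theta=\beta/(\beta-\beta^\dagger)$ satisfies
$\theta+\theta^\dagger=1$. Hence $(1+\theta y)^\dagger(1+\theta y)\equiv h$
modulo $J^{2i}$, and we conclude by iteration.
\end{proof}

\begin{remark}\label{rem4.2}
Let $R$ be a finite local ring whose maximal ideal $\frn$ is not principal.
Then the non-split Cartan subgroup $T'$ of $\GL_2(R)$ is not expressible. By
(ii) we may suppose that $\frn^2=0$, so that the kernel $K$ of reduction is
${\rm M}_2(k)\otimes_k\frn$. Since $\dim_k\frn\geq2$, there is a bilinear form
${\rm M}_2(k)\times\frn\to k$ whose left kernel is the subfield $\FF_{q^2}$
that defines~$T'$. Composing with a non-trivial additive character of $k$, we
get a character of $K$ that is trivial on~$K\cap T'$. It therefore occurs in an
irreducible constituent $\rho$ of~$[T']$. None of its conjugates is trivial on
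$K\cap T(R)$, because the diagonal matrices do not lie in a field. By
Clifford's theorem $\rho$ has no non-zero $T(R)$-invariants, so it occurs in no
$[\Gamma]$ with $\Gamma\supset T(R)$.
\end{remark}

\end{document}
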